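\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Remark}[thm]{Remark}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{\Punkt}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ca}{{\mathfrak a}}
\newcommand{\dl}{\varinjlim}
\newcommand{\sub}{\subseteq}
\newcommand{\wb}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\begin{document}
\begin{center}
{\Large\bf Small subgroups in direct limits\\[1mm] of Banach--Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
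\end{center}
\begin{abstract}
\noindent
Suppose that a Lie group $G$ is the direct limit of an ascending sequence of Banach--Lie groups, and that $L(G)$ is the direct limit of their Lie algebras. We prove that $G$ has no small compact subgroups, and that it has no small subgroups exactly if $L(G)$ admits a continuous norm. No compactness of the bonding maps is needed. The absence of small subgroups also passes to direct limits of Lie groups modelled on $k_\omega$-spaces. It does not pass to strict direct limits of Fr\'echet--Lie groups, even in the presence of a continuous norm.
\end{abstract}

\begin{center}
{\bf\Large Introduction}
\end{center}
A topological group \emph{has small subgroups} if none of its identity neighbourhoods is free of non-trivial subgroups. Small torsion subgroups and small compact subgroups are defined analogously. Banach--Lie groups have no small subgroups, but Lie groups modelled on more general locally convex spaces may have them. Neeb asked whether at least small torsion subgroups can be excluded \cite[Problem~II.5]{Nee}. The positive results recorded in \cite[\S9.3.5]{GaN} concern locally exponential groups, strong ILB--Lie groups, and direct limits of finite-dimensional Lie groups.

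The last of these is due to Gl\"ockner \cite{NSS}, and it is our starting point. Call a Lie group $G$ an \emph{ascending union} of Lie groups $G_1\sub G_2\sub\cdots$ (its \emph{steps}) if $G=\bigcup_nG_n$ and all inclusion maps are smooth homomorphisms. Theorem~B of \cite{NSS} excludes small subgroups in two situations. In the first, the steps are Banach--Lie groups, the maps $L(G_n)\to L(G_{n+1})$ are compact operators, and $G=\dl G_n$ as a topological space. In the second, $G$ has a direct limit chart, each $L(G_n)$ is a $k_\omega$-space with a continuous norm, and each $\exp_{G_n}$ is a local homeomorphism at~$0$. Both proofs depend on compactness. In \cite[\S1.5]{SUR}, Gl\"ockner raised the general question whether the absence of small subgroups passes from the steps to their union. Our main result deals with Banach--Lie steps and arbitrary bonding maps.\medskip

\noindent{\bf Theorem~A.}
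{\em Let the Lie group $G$ be an ascending union of Banach--Lie groups $G_n$, with $L(G)=\dl L(G_n)$ as a locally convex space. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(i)] $G=\dl G_n$ as a topological group;
\item[\rm(ii)] $G$ admits a direct limit chart;
\item[\rm(iii)] $L(G)$ is Mackey complete.
\end{itemize}
Then $G$ has no small compact subgroups, and hence no small torsion subgroups. Moreover, $G$ has no small subgroups if and only if $L(G)$ admits a continuous norm. Such a norm exists whenever all $L(G_n)$ are separable.}\medskip

\noindent
For $k_\omega$-spaces, the hypotheses on norms and exponential maps can be replaced by a necessary and sufficient condition.\medskip

\noindent{\bf Theorem~B.}
{\em Let $G$ be an ascending union of Lie groups $G_n$ modelled on $k_\omega$-spaces, and suppose that $G$ admits a direct limit chart. Then $G$ has no small subgroups if and only if no $G_n$ has small subgroups.}\medskip

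\noindent
One would like to have a common generalization: an ascending union with a direct limit chart should have no small subgroups if its steps have none and $L(G)$ admits a continuous norm. This is false.\medskip

\noindent{\bf Theorem~C.}
{\em There is an ascending union $G$ of Fr\'echet--Lie groups $G_n$ without small subgroups such that $G$ admits a direct limit chart, $L(G)=\dl L(G_n)$ is a strict (hence complete) {\rm(LF)}-space with a continuous norm, and every identity neighbourhood of $G$ contains a subgroup of order~$2$.}\medskip

\noindent{\bf Remarks.}
\begin{itemize}
\item[(a)] Lie groups are smooth and modelled on Hausdorff locally convex spaces, as in \cite{Nee}. Condition~(i) says that $G$ carries the finest group topology making all inclusions continuous. To admit a \emph{direct limit chart} means that $L(G)=\dl L(G_n)$ as a locally convex space and that some chart of $G$ around $1$ is the ascending union of charts of the $G_n$. A \emph{$k_\omega$-space} is a Hausdorff space which is the topological direct limit of an ascending sequence of compact subsets, called a \emph{$k_\omega$-sequence}.
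\item[(b)] Theorem~B follows from the topological criterion in Proposition~\ref{kom}. That criterion also contains the case of compact bonding maps (Remark~\ref{cptcase}), and hence Theorems~A and~B of \cite{NSS}.
\item[(c)] Dahmen \cite[Theorem~C]{Dah} constructed locally exponential Lie group structures on unions of Banach--Lie groups, assuming uniform bounds on the brackets and bonding maps and local injectivity of the exponential map. For those groups, the assertions on small subgroups and small torsion subgroups follow from \cite[\S9.3.5]{GaN}. Theorem~A assumes neither the bounds nor the injectivity.
\item[(d)] It matters in Theorem~A that the steps are groups. The conclusion can fail for a Lie group which is merely modelled on a direct limit of Banach spaces, even with compact bonding maps (Remark~\ref{silva}). Like Theorem~C, this shows that Neeb's problem has no positive solution for all Lie groups.
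\item[(e)] We do not know whether $L(G)=\dl L(G_n)$ can be omitted in case~(i) of Theorem~A, nor whether this hypothesis alone suffices.
\end{itemize}

\noindent{\bf Examples.}
The continuous norm in Theorem~A is not automatic. Let $I$ be the set of non-decreasing maps $\alpha\colon\N\to\N$, and let $E_n\sub\R^I$ be the Banach space with norm $\sup_\alpha|x_\alpha|/\alpha(n)$. A continuous seminorm $p$ on $E=\dl E_n$ satisfies $p(e_\alpha)\le C_n/\alpha(n)$ for suitable constants $C_n$. It therefore vanishes on the unit vector $e_\alpha$ if $\alpha(n)\geq nC_n$ for all~$n$. Thus $(E,+)$ has small subgroups.

It is also essential that $G$ is a Lie group. Put $E_n:=c_0(\N^2)\oplus c_0(\{1,\dots,n\}\times\N)$. Let $\Gamma_n$ be the discrete subgroup generated by the vectors $\gamma_{jl}:=(e_{jl}/j,\,e_{jl}/l)$ with $j\le n$. The Banach--Lie groups $E_n/\Gamma_n$ form an ascending sequence. Their direct limit topological group is Hausdorff, since the coordinate homomorphisms to the groups $\R^2/\Z(1/j,1/l)$ separate points. But each identity neighbourhood contains a circle group $\R\gamma_{jl}/\Z\gamma_{jl}$: choose first $j$ and then $l$ large.

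\section{Preliminaries on direct limits of Banach spaces}
In Sections 1--3, we work under the hypotheses of Theorem~A. We regard $E_n:=L(G_n)$ as a Lie subalgebra of $E:=L(G)$ and write $\exp:=\bigcup_n\exp_{G_n}$. Choose norms $\|\cdot\|_n$ on the $E_n$ whose closed unit balls satisfy $B_n\sub B_{n+1}$, and constants $b_n\ge1$ with $[B_n,B_n]\sub b_nB_n$.

For a seminorm $p$ on $E$ and $A\sub E$, put $p(A):=\sup_{a\in A}p(a)$. Then $p$ is continuous if and only if all $p(B_n)$ are finite. From now on, $p$ and $q$ denote continuous seminorms. For a sequence $\delta$ of non-negative numbers, let
\[
\Sigma(\delta):=\bigcup_{m\in\N}(\delta_1B_1+\cdots+\delta_mB_m).
\]
This is a $0$-neighbourhood if $\delta_i>0$ for all large $i$.

The bracket and all continuous seminorms extend to the completion $\wh E$. Let $\wb B_m$ be the closure of $B_m$ in $\wh E$. Its span $\wb E_m$, normed with unit ball $\wb B_m$, is a Banach--Lie algebra with $[\wb B_m,\wb B_m]\sub b_m\wb B_m$. The following facts go back to Grothendieck's theory of (DF)-spaces.

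\begin{la}\label{df}
\begin{itemize}
\item[\rm(a)] Given continuous seminorms $p_1,p_2,\ldots$, there are $p$ and constants $C_j$ with $p_j\le C_jp$ for all $j$.
\item[\rm(b)] If $A\sub E$ is bounded, there are $m$ and $C$ with $p(A)\le Cp(B_m)$ for all $p$. In particular, $A\sub C\wb B_m$.
\item[\rm(c)] Let $\cT$ be an equicontinuous set of linear maps $E\to E$, and $p_\cT:=\sup_{T\in\cT}p\circ T$. For each $i$, there are $m$ and $C$ with $p_\cT(B_i)\le Cp(B_m)$ for all $p$.
\end{itemize}
\end{la}
\begin{proof}
If $p_j(B_j)\le1$ for all $j$, then $\sup_jp_j$ is bounded on each $B_n$ and hence continuous. After rescaling, this gives~(a). If (b) failed, we could find $p_j$ with $p_j(B_j)\le1$ and $p_j(A)>j$, and $\sup_jp_j$ would be unbounded on~$A$. The inclusion in (b) follows from the Hahn--Banach theorem. For (c), apply (b) to $\cT(B_i)$.
\end{proof}

\begin{la}\label{forms}
Let $\omega$ be a smooth $E$-valued $1$-form on an open subset of a Banach space~$N$, and let $K$ be a compact subset of its domain. For some $m$, the form $\omega$ is a bounded $C^1$-map with bounded derivative from a neighbourhood of $K$ to ${\mathcal L}(N,\wb E_m)$.
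\end{la}
\begin{proof}
Consider $\omega_x(v)$ and its first two derivatives with respect to $x$, with all vector arguments in the unit ball of~$N$. By continuity and multilinearity, for each $p$ there is $r>0$ such that these values are $p$-bounded for ${\rm dist}(x,K)<r$. One $r$ works for all $p$. Indeed, if $r=1/j$ failed for $p_j$, then every $r$ would fail for the seminorm in Lemma~\ref{df}\,(a). By Lemma~\ref{df}\,(b), all these values lie in some $C\wb B_m$. This set is closed and convex, so Taylor's formula gives the assertion.
\end{proof}

\section{Product sets and length functions}
We shall use the product sets
\[
\Pi(\delta):=\bigcup_{m\in\N}\exp(\delta_1B_1)\cdots\exp(\delta_mB_m),
\]
a version of the neighbourhoods introduced in \cite{TSH}. We also use the length functions
\[
|x|_p:=\inf\{p(v_1)+\cdots+p(v_k)\colon x=\exp(v_1)\cdots\exp(v_k)\}\in[0,\infty],\qquad x\in G.
\]

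\begin{la}\label{sort}
There are constants $c_i\ge1$ with the following properties, for each sequence $\delta$ in $[0,1]$.
\begin{itemize}
\item[\rm(a)] Let $x=\exp(v_1)\cdots\exp(v_k)$, where each $v_l$ has been assigned a level $i$ with $v_l\in E_i$. If, for each $i$, the $\|\cdot\|_i$-norms of the vectors of level $i$ add up to at most $2\delta_i/c_i$, then $x\in\Pi(\delta)$.
\item[\rm(b)] Let $\delta_i>0$ for large $i$, and let $p$ be the Minkowski functional of $\Sigma((\delta_i/c_i)_i)$. Then $|x|_p<1$ implies $x\in\Pi(\delta)$.
\end{itemize}
\end{la}
\begin{proof}
(a) Let $x_i$ be the product obtained by deleting all factors of level $>i$. Then $x_{i-1}^{-1}x_i$ is a product of conjugates of the factors of level $i$ by subproducts of $x_{i-1}$. The vectors occurring in $x_{i-1}$ have total $\|\cdot\|_i$-norm at most $2i$. Hence $x_{i-1}^{-1}x_i$ is a product of exponentials in $G_i$ of total norm at most $\eta:=2e^{2ib_i}\delta_i/c_i$. The Baker--Campbell--Hausdorff (BCH) product satisfies $\|X*Y\|_i\le\|X\|_i+2\|Y\|_i$ near~$0$. So $x_{i-1}^{-1}x_i\in\exp(2\eta B_i)\sub\exp(\delta_iB_i)$ if $c_i$ is large enough, independently of~$\delta$.

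(b) We have $x=\prod_l\exp(t_lu_l)$ with $t_l>0$, $\sum_lt_l<1$ and $u_l\in\Sigma((\delta_i/c_i)_i)$. Split each $u_l$ into its finitely many summands, and apply the Trotter formula in a step $G_M$ with $M$ large. This writes $x$ as a product with level sums at most $\delta_i/c_i$, times one further factor in $\exp((\delta_M/c_M)B_M)$. Now use~(a).
\end{proof}

Fix a chart $\phi\colon U\to V\sub E$ with $\phi(1)=0$ and $V$ convex. In case (ii), let it be a restriction of a direct limit chart. For $x\in U$, put $L_xv:=d\phi(x.v)$, where $x.v\in T_xG$ is the left translate of $v\in E$. Both $L_xv$ and $L_x^{-1}v$ are smooth in $(x,v)$. The next lemma is the only place where (i)--(iii) enter.

\begin{la}\label{basis}
The sets $\Pi(\delta)$ with all $\delta_i>0$ form a basis of identity neighbourhoods in~$G$.
\end{la}
\begin{proof}
Given an identity neighbourhood $O_0$, choose identity neighbourhoods $O_i$ with $O_iO_i\sub O_{i-1}$, and $\delta_i>0$ with $\exp(\delta_iB_i)\sub O_i$. Then $\Pi(\delta)\sub O_0$. By Lemma~\ref{sort}\,(b), it remains to show that each set $\{x\colon|x|_p<1\}$ is an identity neighbourhood.

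The functions $|\cdot|_p$ are symmetric and subadditive, and $|gxg^{-1}|_p\le|x|_{p\circ\Ad(g)}$. So they define a group topology on $G$, for which all inclusions $G_n\to G$ are continuous. This settles case~(i).

In the other cases, let $a\in V$ and $c(t):=\phi^{-1}(ta)$. The left logarithmic derivative $\xi(t)=L_{c(t)}^{-1}a$ satisfies $\sup_{t\in[0,1]}p(\xi(t))<1$ if $a$ is close to~$0$. We claim that $c$ is a $C^1$-curve in some $G_m$.

In case (ii), the compact segment $[0,1]a$ lies in the range of the chart of some $G_m$. In case (iii), each bounded subset of $E$ is bounded in some $E_m$, by Grothendieck's factorization theorem \cite[Theorem~24.33]{MaV}. Applied to the values and difference quotients of $\xi$, this shows that $\xi$ is a Lipschitz curve in some $E_m$. It is thus the logarithmic derivative of a $C^1$-curve in $G_m$ starting at~$1$, which must coincide with~$c$. The claim follows.

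Now $c(\frac{l-1}N)^{-1}c(\frac lN)=\exp(\frac1N\xi(\frac lN)+o(\frac1N))$ in $G_m$, uniformly in~$l$. Hence $|c(1)|_p\le\sup_tp(\xi(t))<1$.
\end{proof}

Call $P\sub G$ \emph{uniform} if, for each $p$, there are $q$ and an identity neighbourhood $O$ such that $PO\sub U$ and
\[
p(L_xv)+p(L_x^{-1}v)\le q(v)\qquad\mbox{for all $x\in PO$ and $v\in E$.}
\]
Then $\{L_x^{\pm1}\colon x\in P\}$ is equicontinuous. The set $\{1\}$ is uniform, by continuity.

\begin{la}\label{unif}
Let $P$ be uniform, and let $S_1,S_2,\ldots\sub G$ be sets such that each identity neighbourhood contains one of them. Then $PS_j$ is uniform for some $j$.
\end{la}
\begin{proof}
Otherwise, choose $p_j$ for which the condition fails for $PS_j$, and take $p$ and $C_j$ as in Lemma~\ref{df}\,(a). Let $q$ and $O$ be associated with $P$ and~$p$. Choose an identity neighbourhood $O'$ with $O'O'\sub O$, and $j$ with $S_j\sub O'$. Then $C_jq$ and $O'$ satisfy the condition for $PS_j$ and $p_j$, a contradiction.
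\end{proof}

By induction, we can fix numbers $r_i\in\;]0,1]$ such that all of the sets
\[
P_m:=\exp(r_1B_1)\cdots\exp(r_mB_m)
\]
are uniform.

\section{Proof of Theorem~A}
The plan is to show that a subgroup lying close to a small ball of $G_n$ also lies close to a small ball of a much later step. Iterating this will push the subgroup into any given sequence of identity neighbourhoods.

We first recover $Z$ from $\phi(\exp Z)$. Let $\beta(z):=z/(1-e^{-z})=\sum_k\beta_kz^k$, and note that $\sum_k|\beta_k|<2$.

\begin{la}\label{log}
For each $n$, there are $m\ge n$, $\rho'>0$ and an equicontinuous set $\cT$ of linear maps $E\to E$ such that each $Z\in\rho'B_n$ can be written as
\begin{equation}\label{rep}
Z=\int_0^1\beta(\ad X(s))\,T_s\,\phi(\exp Z)\,ds\quad\mbox{in $\wb E_m$.}
\end{equation}
Here $T_s\in\cT$, and $s\mapsto X(s)$ and $s\mapsto T_s\phi(\exp Z)$ are continuous curves in $\wb E_m$ of norm at most $1/b_m$.
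\end{la}
\begin{proof}
The map $h(s,Z):=\phi^{-1}(s\phi(\exp Z))$ is defined and smooth near $[0,1]\times\{0\}$ in $\R\times E_n$. Its left logarithmic derivative $\omega$ satisfies the Maurer--Cartan equation. Choose $m\geq n$ as in Lemma~\ref{forms}. Let $\omega^Z$ be the pull-back of $\omega$ to $[0,1]^2$ under $(s,t)\mapsto(s,tZ)$. Since $h(s,0)=1$, the two coefficients of $\omega^Z$ are $O(\|Z\|_n)$ in $\wb E_m$. Choose $\rho'$ so small that their norms are less than $1/(4b_m)$ for $Z\in\rho'B_n$. By Lemma~\ref{unif}, we may also assume that $h([0,1]\times\rho'B_n)$ is uniform. Let $\cT$ consist of the maps $L_x^{-1}$ for $x$ in this set.

The form $\beta(\ad X)^{-1}dX$ is the Maurer--Cartan form of the BCH local group of $\wb E_m$. Hence the total differential equation
\[
dX=\beta(\ad X)\,\omega^Z,\qquad X(0,0)=0
\]
satisfies the integrability condition of the Frobenius theorem. The bound on $\omega^Z$ keeps its solutions along rays from $(0,0)$ inside the ball of radius $1/b_m$. So there is a solution $X$ on the whole square.

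The form $\omega^Z$ vanishes along the edges $t=0$ and $s=0$, whence $X=0$ there. Along $s=1$, it equals $Z\,dt$, whence $X(1,t)=tZ$. Along $t=1$, it equals $L_{h(s,Z)}^{-1}\phi(\exp Z)\,ds$. Integration along this last edge gives (\ref{rep}), with $X(s):=X(s,1)$.
\end{proof}

Put $\theta_i:=r_i/(c_i(2+e^{b_i}))$. In the next lemma, it is crucial that $\sigma$ does not depend on~$\ve$. The passage to a quotient of an $\ell^\infty$-algebra in its proof is in the spirit of Pestov's nonstandard hulls \cite{Pes}.

\begin{la}\label{key}
For each $n$, there are $\rho\in\;]0,1]$ and $\sigma\colon\N\to\N$ such that, for every $\ve>0$, there are constants $C_i\ge1$ with the following property. Suppose that $\delta_i=0$ for $i\le n$, that $0\le\delta_i\le\theta_i$ for $i>n$, and that $x^j\in\exp(\rho B_n)\Pi(\delta)$ for all $j\in\N$. Then
\begin{equation}\label{est}
|x|_p\;\le\;\ve\,p(B_{\sigma(1)})+\sum_{i>n}C_i\,\delta_i\,p(B_{\sigma(i)})\qquad\mbox{for all $p$.}
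\end{equation}
\end{la}
\begin{proof}
Take $m$, $\rho'$ and $\cT$ from Lemma~\ref{log}. Choose $\rho$ so small that, for $Y,Y',Y''\in\rho B_n$, the vector $Z:=(-Y'')*(Y*Y')$ lies in $\rho'B_n$ and satisfies
\[
\exp Z=\exp(-Y'')\exp(Y)\exp(Y'),\qquad Y''*Z=Y*Y'.
\]
We also require these vectors to be so small that the BCH series converges absolutely on them in any Banach--Lie algebra whose bracket has norm at most $b_m$.

Let $\Lambda$ be the set of all pairs $\lambda=(\delta,x)$ as in the statement. For each $\lambda$ and $j$, write $x^j=y_jw_j$ with $y_j=\exp Y_j$, $Y_j\in\rho B_n$ and $w_j\in\Pi(\delta)$. Put $Z_j:=(-Y_{j+1})*(Y_j*Y_1)$. As $\lambda$ varies, $Y_j$ and $Z_j$ become elements of the Banach--Lie algebra $\ca:=\ell^\infty(\Lambda,\wb E_m)$, in which
\begin{equation}\label{bch}
Y_{j+1}*Z_j=Y_j*Y_1.
\end{equation}
Given $\sigma\colon\N\to\N$, call a family $(v_\lambda)$ in $\wh E$ \emph{$\sigma$-controlled} if there are constants $C_i$ such that $p(v_\lambda)\le\sum_iC_i\delta_ip(B_{\sigma(i)})$ for all $\lambda=(\delta,x)$ and all~$p$.

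\emph{Step 1.} From $x^{j+1}=x^jx$, we obtain
\[
\exp Z_j=y_{j+1}^{-1}y_jy_1=w_{j+1}\,w_1^{-1}\,(y_1^{-1}w_jy_1)^{-1}.
\]
For $i>n$, the map $\Ad(y_1^{-1})$ has norm at most $e^{b_i}$ on $E_i$. So the right-hand side is a product of exponentials with level sums at most $(2+e^{b_i})\delta_i$. By Lemma~\ref{sort}\,(a),
\[
\exp Z_j=\exp(v_1)\cdots\exp(v_k)\quad\mbox{with}\quad\|v_i\|_i\le c_i(2+e^{b_i})\delta_i\le r_i.
\]
The curve $t\mapsto\exp(v_1)\cdots\exp(v_{i-1})\exp(tv_i)$, $t\in[0,1]$, runs in $P_i$. Its derivative in the chart has the form $L_gv_i$ with $g\in P_i$. Summing over $i$ and using Lemma~\ref{df}\,(c), we see that the family $\phi(\exp Z_j)$ is $\sigma'$-controlled, for some $\sigma'$ independent of~$j$.

By Lemma~\ref{df}\,(c) again, there is a function $\sigma$ such that the families $T_\lambda\phi(\exp Z_j)$ with $T_\lambda\in\cT$ are $\sigma$-controlled, with constants independent of the choice of the $T_\lambda$. We may assume that $\sigma(i)\ge\max\{i,m\}$.

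\emph{Step 2.} Let $I_0$ be the space of $\sigma$-controlled elements of $\ca$, and let $I$ be its norm closure. For given $p$, the seminorm $q(v):=\sup_{Y\in B_m}p([Y,v])$ satisfies $q(B_i)\le b_ip(B_i)$ for $i\ge m$. In particular, it is continuous. Thus bracketing with elements of $\wb B_m$ preserves $\sigma$-controlled families and multiplies the constants $C_i$ by at most $b_{\sigma(i)}$. Hence $I$ is a closed ideal.

Now apply (\ref{rep}) to $Z_j$. If $\beta$ is replaced by its Taylor polynomial of degree $k$, the integrands are $\sigma$-controlled uniformly in $s$, so the integral lies in $I_0$. The error has norm at most $\sum_{l>k}|\beta_l|$ in~$\ca$. Consequently $Z_j\in I$ for all $j$.

\emph{Step 3.} By (\ref{bch}), the classes in $\ca/I$ satisfy $\wb Y_{j+1}=\wb Y_j*\wb Y_1$. By induction, $\wb Y_j=j\wb Y_1$. Since $\|\wb Y_j\|\le\rho$ for all $j$, this forces $\wb Y_1=0$. Thus, for each $\ve>0$, the family $Y_1$ is the sum of a family in $\ve\wb B_m$ and a $\sigma$-controlled family. As $|x|_p\le p(Y_1)+\sum_i\delta_ip(B_i)$, the estimate (\ref{est}) follows.
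\end{proof}

\begin{prop}\label{gdelta}
For every sequence $(O_k)_{k\in\N}$ of identity neighbourhoods in $G$, there is an identity neighbourhood $W$ such that each subgroup contained in $W$ lies in $\bigcap_kO_k$.
\end{prop}
\begin{proof}
Choose positive sequences $\eta_k$ with $\eta_k(i)\le\theta_i$ and $\Pi(\eta_k)\sub O_k$. Put $n_1:=1$. Given $n_k$, let $\rho_k$ and $\sigma_k$ be provided by Lemma~\ref{key} for $n=n_k$. Then choose $n_{k+1}>n_k$ with
\begin{equation}\label{stop}
n_{k+1}\ge(\sigma_k\circ\cdots\circ\sigma_l)(i)\qquad\mbox{for all $l\le k$ and $i\le k$.}
\end{equation}
Put $t_k:=\min\{\rho_k,\eta_k(n_k)\}$. Let $C_{k,i}$ be the constants of Lemma~\ref{key} for $n=n_k$ and $\ve=t_{k+1}/(4c_{n_{k+1}})$. Define sequences $d_k$ by $d_k(i):=0$ for $i<n_k$, by $d_k(n_k):=t_k$, and for $i>n_k$ by
\[
d_k(i):=\min\Big\{\eta_k(i),\;\frac{d_{k+1}(i^*)}{2^{i+2}\,C_{k,i}\,c_{i^*}}\Big\},\qquad i^*:=\max\{\sigma_k(i),n_{k+1}\}.
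\]
This recursion terminates. To evaluate $d_l(i)$, one needs $d_{l+1}(\sigma_l(i))$, then $d_{l+2}(\sigma_{l+1}(\sigma_l(i)))$, and so on, until a known value $d_{k+1}(n_{k+1})=t_{k+1}$ is reached. By (\ref{stop}), this happens at the latest for $k=\max\{l,i\}$. Thus $d_k(i)>0$ for all $i\ge n_k$.

Let $H\sub\Pi(d_k)$ be a subgroup, and let $p$ be the Minkowski functional of $\Sigma((d_{k+1}(i)/c_i)_i)$. Then $p(B_{\sigma_k(i)})\le c_{i^*}/d_{k+1}(i^*)$. Also, $\sigma_k(1)\le n_{k+1}$ by (\ref{stop}). So (\ref{est}) gives
\[
|x|_p\le\frac14+\sum_i2^{-i-2}<1\qquad\mbox{for all $x\in H$.}
\]
By Lemma~\ref{sort}\,(b), $H\sub\Pi(d_{k+1})$. Since $\Pi(d_k)\sub O_k$ for each $k$, the identity neighbourhood $W:=\Pi(d_1)$ has the required property.
\end{proof}

\noindent{\bf Proof of Theorem~A.}
If $E$ admits a continuous norm, then $\{1\}$ is a countable intersection of identity neighbourhoods. So $G$ has no small subgroups, by Proposition~\ref{gdelta}. Conversely, let $O$ be an open identity neighbourhood without non-trivial subgroups. Then $\{1\}=\bigcap_{k\in\Z}\{x\colon x^k\in O\}$. Hence countably many continuous seminorms separate the points of $E$, and Lemma~\ref{df}\,(a) yields a continuous norm. If all $E_n$ are separable, then $E\setminus\{0\}$ is Lindel\"of, so that again countably many seminorms separate points.

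It remains to exclude small compact subgroups. For each finite sequence $\delta$ of positive rationals, extended by zeros, put $S_\delta:=\wb{\Pi(\delta)}^{\,-1}\wb{\Pi(\delta)}$. Whenever $S_\delta$ contains a non-trivial compact subgroup, choose one, $K_\delta$, and an identity neighbourhood $O_\delta$ not containing $K_\delta$. Apply Proposition~\ref{gdelta} to these countably many $O_\delta$. For the resulting $W$, choose an infinite sequence $\eta$ of positive rationals with $\wb{\Pi(\eta)}^{\,-1}\wb{\Pi(\eta)}\sub W$. If $\delta$ is an initial segment of $\eta$, then $S_\delta$ contains no non-trivial compact subgroup, since otherwise $K_\delta\sub W$ and hence $K_\delta\sub O_\delta$.

Suppose that $K\sub\Pi(\eta)$ is a non-trivial compact subgroup. By Baire's theorem, $K\cap S_\delta$ is an identity neighbourhood in $K$ for some initial segment~$\delta$. A closed identity neighbourhood inside it contains no non-trivial subgroup. Hence $K$ is a compact Lie group, and it has a non-trivial finite subgroup. This subgroup lies in $\Pi(\delta')\sub S_{\delta'}$ for some initial segment $\delta'$, a contradiction.\Punkt

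\section{Proof of Theorem~B}
As in \cite{NSS}, we enlarge compact sets without subgroups one step at a time. We control the union by trapping its subgroups in a prescribed sequence of neighbourhoods.

\begin{prop}\label{kom}
Let a Hausdorff topological group $G$ be the union of an ascending sequence of topological groups $G_m$ without small subgroups, with continuous inclusion maps. Suppose that some open identity neighbourhood $Z\sub G$ has a $k_\omega$-sequence $(K_n)$ such that each $K_n$ is compact in some $G_m$. Then $G$ has no small subgroups.
\end{prop}
\begin{proof}
We may assume that $1\in K_1$. If $K_n$ is compact in $G_m$, then $G$ and $G_m$ induce the same topology on it. As in the preceding proof, $\{1\}$ is a $G_\delta$-set in $G_m$. So there are open identity neighbourhoods $O_n\sub G$ such that $Z\cap\bigcap_nO_n=\{1\}$ and $O_n\cap K_n$ contains no non-trivial subgroup.

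Let $W\ni 1$ be a compact set without non-trivial subgroups, and let $O$ be an open identity neighbourhood. We claim that $W$ has an open neighbourhood all of whose subgroups lie in~$O$. Otherwise, for each open identity neighbourhood $Y$ there is $x_Y\notin O$ with $\langle x_Y\rangle\sub WY$. A subnet converges to some $x\in W\setminus O$. Then $\langle x\rangle\sub W$, which is impossible.

Start with $W_0:=\{1\}$ and $X_0:=Z$. Given a compact set $W_{n-1}\sub K_n\cap X_{n-1}$ without non-trivial subgroups, choose an open set $X_n$ with $W_{n-1}\sub X_n\sub X_{n-1}$, all of whose subgroups lie in $O_n$. Let $W_n\sub X_n$ be a compact neighbourhood of $W_{n-1}$ in $K_n$. A subgroup contained in $W_n$ lies in $O_n\cap K_n$ and is therefore trivial, so the construction continues. The set $\bigcup_nW_n$ is open in $Z$ and contained in every $X_n$. Each subgroup in it lies in $Z\cap\bigcap_nO_n=\{1\}$.
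\end{proof}

\noindent{\bf Proof of Theorem~B.}
The condition is necessary because $G_n\to G$ is continuous and injective. For the converse, we use the first paragraph of the proof of \cite[Theorem~B\,(ii)]{NSS}. Using only the direct limit chart and the $k_\omega$-property of the $L(G_n)$, it provides an open identity neighbourhood with a $k_\omega$-sequence $(K_n)$ such that $K_n$ is compact in $G_n$. Thus Proposition~\ref{kom} applies.\Punkt

\begin{rem}\label{cptcase}
Suppose that the $G_n$ are Banach--Lie groups with compact bonding maps, and that $G=\dl G_n$ as a topological space. Choose symmetric identity neighbourhoods $W_n\sub G_n$ with compact closure $\wb W_n$ in $G_{n+1}$. Put $K_n:=(\wb W_1\cup\cdots\cup\wb W_n)^n$. Then $Z:=\bigcup_nK_n$ is an open subgroup. Each $x\in Z\cap G_m$ has the neighbourhood $xW_m$ in $G_m$, which lies in some $K_n$. So $(K_n)$ is a $k_\omega$-sequence for $Z$, and Proposition~\ref{kom} applies.
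\end{rem}

\section{Proof of Theorem~C}
Infinite products of Lie groups which are diffeomorphic to vector spaces are again Lie groups (cf.\ \cite{HaN}). In finite dimensions, such groups are torsion free. Our first lemma, assembled from classical results, shows that this changes in Hilbert space.

\begin{la}\label{hilb}
There is a Lie group $H$ whose underlying manifold is a separable Hilbert space, with identity element $0$, and which contains an element $z$ of order~$2$.
\end{la}
\begin{proof}
Let $J$ be the algebra of complex functions $f$ on the circle of Sobolev class $H^1$ with $f(1)=0$. Let $\mathcal S$ be the algebra of Hilbert--Schmidt operators on the Hardy space. For Toeplitz operators with symbols in $J$, the difference $T_fT_g-T_{fg}$ is a product of two Hankel operators, and its Hilbert--Schmidt norm is at most $C\|f\|_{H^1}\|g\|_{H^1}$. So $A_0:=\{T_f+k\colon f\in J,\,k\in\mathcal S\}$ is a Banach algebra under a suitable Hilbert space norm. It is an extension of $J$ by~$\mathcal S$.

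The algebras $\mathcal S$ and $J$ are dense and closed under holomorphic functional calculus in the compact operators and in $C_0(\R)$, respectively. Therefore $K_0(\mathcal S)\cong\Z\cong K_1(J)$ and $K_1(\mathcal S)=0=K_0(J)$. The index map is an isomorphism, as the unilateral shift has index $-1$. The six-term sequence gives $K_0(A_0)=K_1(A_0)=0$. By Bott periodicity, all homotopy groups of $\GL_\infty(A_0)$ vanish (see \cite[\S\S8--9]{Bla}).

The matrices $(a_{ij})_{i,j\in\N}$ over $A_0$ with $\sum\|a_{ij}\|^2<\infty$ form a Banach algebra $A$ which is a separable Hilbert space. The group $H$ of invertible elements in $1+A$ is an open subset of $1+A$. It contains $1-2e$ for a rank one projection $e\in\mathcal S$. By truncating matrices, any compact subset of $H$ can be deformed linearly into some $\GL_n(A_0)$. So $H$ is weakly contractible, and hence contractible \cite{Pal}. Homotopy equivalent separable infinite-dimensional Hilbert manifolds are diffeomorphic \cite{BaK,EaE,Mou}. Thus $H$ is diffeomorphic to $\ell^2$.
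\end{proof}

Write $\mu(x,y):=x^{-1}y$, and extend norms from $H$ to $H^2$ by taking the maximum. A \emph{chain} is a sequence of equivalent norms $\pi_1,\pi_2,\ldots$ on $H$ such that $2\pi_k\le\pi_{k+1}$ and
\begin{equation}\label{chain}
\pi_k\big(d^s\mu(x;v_1,\dots,v_s)\big)\le\pi_{k+1}(v_1)\cdots\pi_{k+1}(v_s)\quad\mbox{if $1\le s\le k$ and $\pi_{k+1}(x)\le1$.}
\end{equation}
If $(\pi_k)_k$ is a chain, so is $(\pi_{l+k})_k$ for each $l$.

\begin{la}\label{chains}
For each $n$, there is a chain $(\pi^n_k)_k$ such that $\pi^n_n(z)\le1/n$ and the closed unit ball of $\pi^n_{n+1}$ contains no non-trivial subgroup.
\end{la}
\begin{proof}
Put $K_k:=\{0\}$ for $k>n$ and $K_n:=[-n,n]z$. For $k=n-1,\dots,1$, let $K_k$ be a compact absolutely convex set containing $4K_{k+1}$ and all vectors $2\,d^s\mu(x;v_1,\dots,v_s)$ with $1\le s\le k$ and $x,v_i\in K_{k+1}\times K_{k+1}$. These inclusions also hold for $k\ge n$.

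Let $B$ be the closed unit ball of $H$, and let $\pi_k^n$ be the Minkowski functional of $K_k+\ve_kB$. Put $\ve_1:=1$. Given $\ve_k$, compactness of $K_{k+1}$ and continuity of the $d^s\mu$ show that the chain conditions hold for all sufficiently small $\ve_{k+1}>0$. Since $H$ has no small subgroups, the last requirement holds if $\ve_{n+1}$ is small.
\end{proof}

\begin{la}\label{sum}
Let $I$ be countable, and let a chain $(\pi_{i,k})_k$ be given for each $i\in I$. Let $F$ be the Fr\'echet space of all $x\in H^I$ with $(\pi_{i,k}(x_i))_i\in c_0(I)$ for each $k$, endowed with the norms $\sup_i\pi_{i,k}(x_i)$. Then $F$ is a Lie group under coordinatewise operations.
\end{la}
\begin{proof}
Fix $x\in F^2$ and $k$. For all but finitely many $i$, we have $\pi_{i,k+1}(x_i)\le\frac12$. For these $i$, (\ref{chain}) and $\mu(0)=0$ give $\pi_{i,k}(\mu(x_i))\le\pi_{i,k+1}(x_i)$. Thus $\mu$ maps $F^2$ to $F$. Likewise, the coordinatewise derivatives take values in~$F$.

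On the same coordinates, (\ref{chain}) bounds the derivatives of order at most $k$ uniformly on a neighbourhood of $x$. On the finitely many other coordinates, $\mu$ is smooth. Taking $k\ge s+2$, Taylor's formula shows that the coordinatewise $s$-th derivative is continuous, and that its directional derivative is the coordinatewise $(s+1)$-st derivative.
\end{proof}

\noindent{\bf Proof of Theorem~C.}
Apply Lemma~\ref{sum} twice with $I=\N^2$, to obtain Fr\'echet--Lie groups $F^*\sub F$ with the norms
\[
q_k(x):=\sup_{j,l}\pi^{j+l}_k(x_{jl})\quad\mbox{on $F$},\qquad
q^*_k(x):=\sup_{j,l}\pi^{j+l}_{l+k}(x_{jl})\quad\mbox{on $F^*$.}
\]
Let $F_j\sub F$ consist of the elements supported in the row $\{j\}\times\N$. Let $P$ be the Fr\'echet space of $C^1$-curves $\gamma\colon[0,1]\to F$ with $\gamma(0)=0$. It is a Lie group under pointwise operations, because composition with a smooth map is smooth on spaces of $C^1$-curves. So $\wh G:=F^*\times P$ is a Fr\'echet--Lie group. Define continuous linear maps
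\[
D\colon\wh G\to F,\quad D(u,\gamma):=\gamma(1)-u,\qquad
\tau\colon F\to\wh G,\quad\tau(d):=(0,\,t\mapsto td).
\]
Then $D\circ\tau={\rm id}$. For $n\ge0$, let
\[
G_n:=\{(u,\gamma)\in\wh G\colon\gamma_{jl}(1)=u_{jl}\mbox{ for all $j>n$ and all $l$}\}.
\]
This is both a closed vector subspace and a subgroup, hence a Fr\'echet--Lie group. The map $x\mapsto(x-\tau Dx,Dx)$ identifies it with $G_0\times F_1\times\cdots\times F_n$ as a locally convex space. Give the group $G:=\bigcup_nG_n$ the locally convex direct limit topology. Then
\[
G\;\cong\;G_0\times\bigoplus_{j\in\N}F_j
\]
is a strict (LF)-space. It has the continuous norm $q_1^*(u)+\sup_tq_1(\gamma'(t))$.

\emph{The steps have no small subgroups.} Consider a subgroup of $G_n$ whose elements satisfy $q^*_{n+1}(u)\le1$ and $\sup_tq_1(\gamma'(t))\le1$. Fix $(j,l)$. The curves $\gamma_{jl}$ which occur are uniformly Lipschitz in $H$, and their values at any time $t$ form a subgroup of~$H$. The set of times at which this subgroup is trivial contains $0$ and is closed. It is also open, since $H$ has no small subgroups. Hence $\gamma=0$, and so $u_{jl}=0$ for $j>n$. For $j\le n$, the elements $u_{jl}$ form a subgroup in the unit ball of $\pi^{j+l}_{j+l+1}$, so they vanish too.

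\emph{$G$ has small subgroups of order $2$.} Let $z_{jl}\in F^*$ have the entry $z$ at $(j,l)$ and $0$ elsewhere. The involution $(z_{jl},0)\in G$ has the components
\[
(z_{jl},\,t\mapsto tz_{jl})\in G_0\qquad\mbox{and}\qquad-z_{jl}\in F_j.
\]
For $k\le j$, we have $q_k(z_{jl})\le q_k^*(z_{jl})\le1/(j+l)$. So the first component tends to $0$ as $j\to\infty$, uniformly in~$l$. For $k\le j+l$, we have $q_k(z_{jl})\le1/(j+l)$. So, for fixed $j$, the second component tends to $0$ in $F_j$ as $l\to\infty$. Therefore each $0$-neighbourhood in $G$ contains some $(z_{jl},0)$.

\emph{$G$ is a Lie group.} The map $\mu\colon G^2\to\wh G$ is smooth. Its composite with $D$ is given by
\[
f\colon(F^*)^2\times\Big(\bigoplus_jF_j\Big)^2\to\bigoplus_jF_j,\qquad f(u,d):=\mu(u+d)-\mu(u),
\]
where $u$ collects the first components of the two arguments, and $d$ their images under~$D$. It suffices to show that $f$ is smooth. For then the remaining component $\mu-\tau\circ f$ is smooth into $\wh G$, and it takes its values in the closed subspace $G_0$.

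The $j$-th row $f_j$ of $f$ is smooth, depends only on the $j$-th rows of $u$ and $d$, and vanishes when that of $d$ does. Hence all iterated directional derivatives of $f$ exist and can be computed row by row. We check continuity of $d^sf$ at a given base point $(u_0,d_0)$ and given directions $(u_1,d_1),\dots,(u_s,d_s)$. For all large $j$, the $j$-th rows of the $d_i$ vanish and those of the $u_i$ have $q^*_{s+2}$-norm less than $\frac12$.

A countable direct sum carries the box topology. So it is enough to prove the following for fixed $j$, with all vectors supported in row~$j$: the value
\begin{equation}\label{diff}
d^s\mu(u_0+d_0;u_1+d_1,\dots,u_s+d_s)-d^s\mu(u_0;u_1,\dots,u_s)
\end{equation}
tends to $0$ in $F_j$ as all $d_i\to0$, uniformly for $u_i\in S:=\{u\colon q^*_{s+2}(u)\le1\}$.

The set $S$ is bounded in $F_j^2$. Indeed, $\pi^{j+l}_m\le\pi^{j+l}_{l+s+2}$ for $l\ge m$, and on the finitely many remaining coordinates all norms are equivalent. Now fix $m\ge s+1$ and let $u\in S$. For $l>m$, we have $\pi^{j+l}_{m+1}(u_{jl})\le\frac12$, and we use (\ref{chain}) with $k=m$. For $l\le m$, we have $\pi^{j+l}_{l+s+1}(u_{jl})\le\frac12$, and we use (\ref{chain}) with $k=l+s$ together with the equivalence of norms. This gives a constant $C$ and a convex $0$-neighbourhood $N\sub F_j^2$ such that
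\[
q_m\big(d^r\mu(x;v_1,\dots,v_r)\big)\le C\,q_{m+1}(v_1)\cdots q_{m+1}(v_r)\quad\mbox{for $x\in S+N$ and $1\le r\le s+1$.}
\]
Write (\ref{diff}) as the integral of $\frac d{dt}d^s\mu(u_0+td_0;u_1+td_1,\dots,u_s+td_s)$ over $[0,1]$. Each term of this derivative has some $d_i$ as one vector argument, and its other vector arguments are bounded. So (\ref{diff}) tends to $0$ uniformly.

Thus $G$ is a Lie group, and the identity map is a direct limit chart.\Punkt

\begin{rem}\label{silva}
The Fr\'echet--Lie group $F_1$ contains the involutions $z_{1l}$, and $\sqrt l\,z_{1l}\to0$. Each compact subset of a Fr\'echet space is compact in the Banach space spanned by a suitable absolutely convex compact set. We can therefore choose absolutely convex compact sets $K_m\sub F_1$ such that:
\begin{itemize}
\item $K_1$ contains all $\sqrt l\,z_{1l}$;
\item $K_m$ is compact in the Banach space spanned by $K_{m+1}$;
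\item $K_{m+1}$ contains $2K_m$ and all $d^s\mu(x;v_1,\dots,v_s)$ with $0\le s\le m$ and $x,v_i\in K_m\times K_m$.
\end{itemize}
Let $Q:=\bigcup_mK_m$ be the locally convex direct limit of these Banach spaces. It is a Silva space, with $k_\omega$-sequence $(K_m)$, and $Q$ and $F_1$ induce the same topology on each $K_m$. Hence all $d^s\mu$ restrict to continuous maps on powers of $Q$, with values in~$Q$. By the mean value theorem, the difference quotients in a given direction stay in some $K_m$, so they converge in~$Q$. Thus $Q$ is a Lie group modelled on a Silva space, in which the involutions $z_{1l}$ converge to the identity.
\end{rem}

{\footnotesize
\begin{thebibliography}{99}\itemsep=0pt
\bibitem{Bla} Blackadar, B., ``K-Theory for Operator Algebras,'' 2nd ed., Cambridge Univ.\ Press, 1998.
\bibitem{BaK} Burghelea, D. and N.\,H. Kuiper, \emph{Hilbert manifolds}, Ann.\ of Math.\ {\bf 90} (1969), 379--417.
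\bibitem{Dah} Dahmen, R., \emph{Analytic mappings between LB-spaces and applications in infinite-dimensional Lie theory}, Math.\ Z. {\bf 266} (2010), 115--140; arXiv:0807.3655.
\bibitem{EaE} Eells, J. and K.\,D. Elworthy, \emph{Open embeddings of certain Banach manifolds}, Ann.\ of Math.\ {\bf 91} (1970), 465--485.
\bibitem{NSS} Gl\"ockner, H., \emph{Direct limit groups do not have small subgroups}, Topology Appl.\ {\bf 154} (2007), 1126--1133; arXiv:math/0602407.
\bibitem{SUR} Gl\"ockner, H., \emph{Direct limits of infinite-dimensional Lie groups}, in: ``Developments and Trends in Infinite-Dimensional Lie Theory,'' Birkh\"auser, 2011; arXiv:0803.0045.
\bibitem{GaN} Gl\"ockner, H. and K.-H. Neeb, ``Infinite-Dimensional Lie Groups,'' arXiv:2602.12362.
\bibitem{HaN} Hofmann, K.\,H. and K.-H. Neeb, \emph{Pro-Lie groups which are infinite-dimensional Lie groups}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 146} (2009), 351--378.
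\bibitem{MaV} Meise, R. and D. Vogt, ``Introduction to Functional Analysis,'' Oxford Univ.\ Press, 1997.
\bibitem{Mou} Moulis, N., \emph{Sur les vari\'et\'es hilbertiennes et les fonctions non d\'eg\'en\'er\'ees}, Indag.\ Math.\ {\bf 30} (1968), 497--511.
\bibitem{Nee} Neeb, K.-H., \emph{Towards a Lie theory of locally convex groups}, Japan.\ J. Math.\ {\bf 1} (2006), 291--468.
\bibitem{Pal} Palais, R.\,S., \emph{Homotopy theory of infinite dimensional manifolds}, Topology {\bf 5} (1966), 1--16.
\bibitem{Pes} Pestov, V., \emph{Nonstandard hulls of Banach--Lie groups and algebras}, Nova J. Algebra Geom.\ {\bf 1} (1992), 371--381.
\bibitem{TSH} Tatsuuma, N., H. Shimomura and T. Hirai, \emph{On group topologies and unitary representations of inductive limits of topological groups and the case of the group of diffeomorphisms}, J. Math.\ Kyoto Univ.\ {\bf 38} (1998), 551--578.
\end{thebibliography}}
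\end{document}
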